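\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Regularity of toric ideals of graphs]
{A formula for the regularity of toric ideals of graphs, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected finite simple graph with toric ideal $I_G$. When the edge ring of $G$ is normal, we give an exact formula for the Castelnuovo-Mumford regularity of $I_G$ in terms of a packing number of $G$. The formula can be evaluated in polynomial time, and it is a lower bound for every $G$. Without normality, no formula in terms of $G$ alone is possible: up to an explicit constant, the regularity of every edge ideal is the regularity of the toric ideal of a graph with exactly two odd cycles. In particular, $\reg(I_G)$ can depend on the field, and it is NP-hard to compute.
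\end{abstract}

\maketitle

\section{Introduction}

A graph determines both a monomial ideal, its edge ideal, and a binomial ideal, its toric ideal. Biermann, O'Keefe, and Van Tuyl \cite{BOV} proposed that the homological invariants of the toric ideal be translated into graph theory, as has been done with much success for the edge ideal, and they began with the regularity. In this paper we give this translation for all graphs with a normal edge ring, and we show that it cannot be extended to all graphs.

Let $G=(V,E)$ be a finite simple graph and let $k$ be a field. The {\it edge ring} $k[G]$ is the subalgebra of $k[x_v : v\in V]$ generated by the monomials $x_ux_v$ with $uv\in E$. It is a quotient $k[E]/I_G$ of the standard graded polynomial ring on the edges, and $I_G$ is the {\it toric ideal} of $G$. We study
\[\reg(I_G)=\max\{j-i \mid \beta_{i,j}(I_G)\neq 0\}=\reg k[G]+1,\]
where the last expression serves as the definition if $I_G=0$. Since $\reg k[G]$ is additive over connected components, we assume that $G$ is connected and has an edge. Then $d=\dim k[G]$ is $|V|-1$ if $G$ is bipartite, and $|V|$ otherwise. By \cite{OH,SVV}, $k[G]$ is normal if and only if $G$ satisfies the {\it odd cycle condition}: any two vertex-disjoint odd cycles are joined by an edge.

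The paper \cite{BOV} bounds $\reg(I_G)$ from below by means of induced complete bipartite subgraphs, and from above when $G$ is chordal bipartite. The bipartite case is now understood. There the regularity is given by a linear program \cite{VV}, by the dimension of a tropical complex \cite{ADS}, and by the size of a smallest directed join \cite{KT}. For non-bipartite graphs with $k[G]$ normal, Herzog and Hibi \cite{HH} proved that $\reg k[G]$ is at most the matching number. Exact values have been found for special families, such as cones with a normal edge ring \cite{LTV}.

Our first main result treats all normal edge rings. For $y\in\R^V$ and an edge $e=uv$, put $y(e)=y_u+y_v$. Call $y\in\{-1,0,1\}^V$ a {\it Hall vector} if $y(e)\geq 0$ for all edges, with strict inequality for at least one edge. Thus the vertices labelled $-1$ form an independent set whose neighbours are labelled $1$, as in Hall's marriage theorem. A Hall vector is {\it full} if it has no zero entry. A {\it packing} is a list $y^1,\ldots,y^t$ of Hall vectors, with repetitions allowed, such that
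\[y^1(e)+\cdots+y^t(e)\leq 2 \quad\mbox{for all $e\in E$}.\]
Its {\it weight} is the number of its members, with the full ones counted twice. Let $\pack(G)$ be the largest weight of a packing.

\begin{theorem}[Corollary \ref{maincor}]\label{main1}
For every connected graph $G$ and every field,
\[\reg(I_G)\geq d+1-\left\lceil \pack(G)/2\right\rceil,\]
and equality holds if $G$ satisfies the odd cycle condition. The right hand side can be computed in polynomial time.
\end{theorem}

\noindent
The theorem rests on a min-max relation for the interior lattice points of the edge cone. For bipartite graphs this relation is the Lucchesi-Younger theorem \cite{LY}. For other graphs the monomials of $k[G]$ lie in a sublattice of index two, and the main work is to control this parity condition. Its cost can be arbitrarily large, and it is accounted for exactly by the full Hall vectors.

Our second main result concerns the graphs that fail the odd cycle condition. Such a graph has at least two odd cycles, and two already suffice to reproduce the regularity of an arbitrary edge ideal $I(H)=(x_ux_v : uv\in E(H))$.

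\begin{theorem}[Theorem \ref{universal}]\label{main2}
From any graph $H$ with at least one edge, one can construct in polynomial time an integer $c$ and a connected graph $G$ with exactly two odd cycles such that, over every field,
\[\reg(I_G)=\reg(I(H))+c.\]
\end{theorem}

It follows that $\reg(I_G)$ can depend on the characteristic by any amount, and that it is NP-hard to compute (Corollary \ref{hard}).

Section 2 collects background, Section 3 proves Theorem \ref{main1}, and Section 4 proves Theorem \ref{main2}. One natural class is covered by neither theorem: we do not know whether there is an efficient formula for the edge rings that are Cohen-Macaulay but not normal.

\section{Preliminaries}

We recall what we need about edge cones and base polyhedra.

We write $\one_A$ for the indicator vector of a set $A$, and $\one=\one_V$. For $\beta\in\R^V$, the symbol $|\beta|$ denotes the sum of the entries, and a lattice point $\beta$ is {\it even} or {\it odd} according to the parity of $|\beta|$. For $x\in\R^E$ put $\partial x=\sum_e x_e\one_e$. The {\it edge cone} is $\{\partial x \mid x\geq 0\}$. The normalization $\overline{k[G]}$ has as a basis the monomials whose exponents are the even lattice points $\beta$ of the edge cone, and such a monomial has degree $|\beta|/2$. Let $\tau(G)$ be the least value of $|\beta|/2$ over the even lattice points in the relative interior of the edge cone.

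\begin{lemma}\label{normalization}
We have $\reg k[G]\geq\reg\overline{k[G]}=d-\tau(G)$.
\end{lemma}

\begin{proof}
By the theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, $\overline{k[G]}$ is Cohen-Macaulay with $a$-invariant $-\tau(G)$. This gives the equality. The module $\overline{k[G]}/k[G]$ has dimension less than $d$, so $H^d_{\mathfrak m}(k[G])$ maps onto $H^d_{\mathfrak m}(\overline{k[G]})$. This gives the inequality.
\end{proof}

\begin{lemma}\label{half}
Every lattice point $\beta$ of the edge cone equals $\partial x$ for some $x\geq0$ such that $2x$ is integral and the edges with $x_e\notin\mathbb{Z}$ form vertex-disjoint odd cycles. The number of these cycles has the parity of $|\beta|$.
\end{lemma}

\begin{proof}
Choose $x$ supported on linearly independent edges. Each component of the support then has at most one cycle, and this cycle is odd. Removing leaves one at a time shows that $x$ is integral off the cycles. On each cycle the values are either all integers or all halves of odd integers. Finally, $|\beta|=2\sum_e x_e$.
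\end{proof}

\begin{lemma}\label{weak}
A point $\beta$ in the span of the edge cone lies in its relative interior if and only if $\ip{y}{\beta}>0$ for all Hall vectors $y$. Moreover, $\pack(G)\leq 2\tau(G)$.
\end{lemma}

\begin{proof}
Suppose that $y\in\R^V$ satisfies $y(e)\geq0$ for all $e$. For $t>0$, replace the entries of absolute value at least $t$ by their signs and the other entries by $0$. The resulting vectors are nonnegative on all edges, and $y$ is a nonnegative combination of them. This proves the first claim.

Let $\beta=\partial x$, with $x\geq 0$, be an even lattice point of the relative interior. Then $\ip{y}{\beta}\geq1$ for every Hall vector $y$. If $y$ is full, then $\ip{y}{\beta}$ is even, and so it is at least $2$. For any packing we have $|\beta|=2\sum_e x_e\geq\sum_i\ip{y^i}{\beta}$, which is at least the weight of the packing.
\end{proof}

Now let $D$ be a weakly connected acyclic digraph on a set $X$. A subset of $X$ is {\it closed} if no arc leaves it. Let $p$ be an integer function on the nonempty proper closed sets such that
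\[p(A)+p(A')\leq p(A\cap A')+p(A\cup A')\]
whenever $A\cap A'\neq\emptyset$ and $A\cup A'\neq X$. Such a function is called {\it crossing supermodular}. Write $b(A)=\sum_{s\in A}b_s$, and put
\[B(p)=\{b\in\R^X \mid b(X)=0 \mbox{ and } b(A)\geq p(A)\mbox{ for all such $A$}\}.\]
This polyhedron is nonempty. The number $h(\ell)=\inf\{\ip{\ell}{b}\mid b\in B(p)\}$ is finite if and only if $\ell$ is nondecreasing along every arc. The system defining $B(p)$ is totally dual integral, and $B(p)$ is an integral base polyhedron. We use these facts in the following form.

\begin{theorem}[\cite{EG}, {\cite[Chapter II]{F}}, {\cite[Chapters 4 and 7]{M}}]\label{base}
With the notation above:
\begin{enumerate}[(i)]
\item If $\ell$ is integral and $h(\ell)$ is finite, then the infimum is attained at a lattice point. There are also nonempty proper closed sets $A_1,\ldots,A_t$, not necessarily distinct, such that $\ell-\sum_i\one_{A_i}$ is constant and $h(\ell)=\sum_i p(A_i)$.
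\item For each maximal chain of closed sets, a unique point of $B(p)$ minimizes $b(A)$ for all $A$ in the chain, and it is a lattice point. A point that minimizes $\ell$ also minimizes $b(A)$ for every level set $A=\{s\mid\ell_s\geq t\}$.
\item If $b\in B(p)$ does not minimize $\ell$, then $b+\epsilon(\one_s-\one_t)\in B(p)$ for some $\epsilon>0$ and some $s,t$ with $\ell_s<\ell_t$.
\item For integral $\ell,\ell'$ we have $h(\ell)+h(\ell')\leq h(\lfloor\frac{\ell+\ell'}{2}\rfloor)+h(\lceil\frac{\ell+\ell'}{2}\rceil)$.
\end{enumerate}
\end{theorem}

\section{The regularity of normal edge rings}

By Lemma \ref{normalization}, our task is to determine $\tau(G)$. The goal of this section is the following min-max relation.

\begin{theorem}\label{minmax}
For every connected graph, $\tau(G)=\lceil\pack(G)/2\rceil$. This number can be computed in polynomial time.
\end{theorem}

Together with Lemma \ref{normalization} and the normality criterion, it gives our first main result.

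\begin{corollary}\label{maincor}
For every connected graph, $\reg(I_G)\geq d+1-\lceil\pack(G)/2\rceil$, with equality under the odd cycle condition.
\end{corollary}

\begin{remark}\label{bipartite}
For bipartite $G$, Theorem \ref{minmax} restates known results. Orient all edges from one side to the other. By \cite[Theorem 1.1]{KT} and \cite{LY}, $\tau(G)$ is the largest number of edge-disjoint directed cuts, and this is computable in polynomial time \cite{GLS}. For each directed cut there is a full Hall vector with value $2$ on the cut and $0$ on all other edges. So $\pack(G)\geq2\tau(G)$, and Lemma \ref{weak} gives equality.
\end{remark}

For the rest of the section, $G$ is not bipartite. Every nonzero vector in $\{-1,0,1\}^V$ that is nonnegative on all edges is then a Hall vector. By Lemma \ref{weak}, the interior lattice points of the edge cone are the lattice points of
\[P=\{\beta\in\R^V\mid\ip{y}{\beta}\geq1\mbox{ for all Hall vectors $y$}\}.\]

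The proof has three steps. We first minimize $|\beta|$ over $P$ without regard to parity, using the bipartite double cover of $G$. If the minimum $\mu$ is odd, we read off an odd number $q$ from an odd cycle of $G$, and for $q\geq3$ we find a packing of weight at least $\mu+q$. Finally, we solve a second bipartite problem to reach an even point of $P$ with sum at most $\mu+q$.

A Hall vector $y$ is {\it tight} at a lattice point $\beta\in P$ if $\ip{y}{\beta}=1$. A {\it move} at $\beta$ is a vector $r=\pm\one_u\pm\one_v$, with $u=v$ allowed, such that $\ip{y}{r}\geq0$ for all tight $y$. Equivalently, $\beta+r/2\in P$.

\begin{lemma}\label{cover}
\begin{enumerate}[(i)]
\item The minimum $\mu$ of $|\beta|$ on $P$ is attained at a lattice point.
\item A lattice point $\beta\in P$ minimizes $\ell\in\R^V$ on $P$ if and only if $\ip{\ell}{r}\geq0$ for every move $r$ at $\beta$.
\item If $\beta$ minimizes an integral $\ell$ whose entries all have the same parity, then $\ell$ is a sum of $\ip{\ell}{\beta}$ Hall vectors.
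\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ have two vertices $v^+,v^-$ for each $v\in V$, and arcs $u^-\to v^+$ and $v^-\to u^+$ for each $uv\in E$. It is weakly connected. Let $\widetilde B=B(p)$ with $p=1$. A nonempty proper closed set $Z$ gives the Hall vector $y^Z_v=\one_Z(v^+)-\one_Z(v^-)$, and every Hall vector arises in this way.

Let $Z^*$ be the complement of the set obtained from $Z$ by exchanging all signs, and put $b^*(v^\pm)=-b(v^\mp)$. Then $Z^*$ is closed and $b^*(Z)=b(Z^*)$, so $b\mapsto b^*$ preserves $\widetilde B$. Its fixed points have the form $b(v^\pm)=\pm\beta_v$, and for these $b(Z)=\ip{y^Z}{\beta}$. So we may identify $P$ with the fixed points of $\widetilde B$. The function $\tilde\ell(v^\pm)=\pm\ell_v/2$ is invariant and restricts to $\ell$ on $P$. By averaging, it has the same infimum on $\widetilde B$ as on $P$.

For (i), order $V$ and put $Z_i=\{v_1^+,\ldots,v_i^+\}$. The sets $Z_i$ and $Z_i^*$ form an invariant maximal chain. The lattice point given by Theorem \ref{base}(ii) is therefore fixed. It minimizes $b(Z_{|V|})$, which is $|\beta|$ on $P$. In (ii), necessity is clear. If $\beta$ is not optimal, add the direction given by Theorem \ref{base}(iii) to its image under $*$. The result is a move $r$ with $\ip{\ell}{r}<0$. In (iii), $\tilde\ell$ is integral up to an additive constant, and the sets $Z$ given by Theorem \ref{base}(i) satisfy $\sum y^Z=\ell$.
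\end{proof}

We will use the standard operations on signed sets (see \cite{BoC}). Let $y\sqcap y'$ equal $y$ where $y$ and $y'$ agree and $0$ elsewhere, and let $y\sqcup y'$ be the vector of signs of $y+y'$. If $y,y'$ are Hall vectors and $y\sqcap y'\neq0$, then these are two Hall vectors with sum $y+y'$. So both are tight whenever $y$ and $y'$ are.

\begin{lemma}\label{tight}
Let $\beta$ be a lattice point of $P$.
\begin{enumerate}[(i)]
\item The support of a tight vector induces a connected subgraph.
\item If there is a vertex at which no tight full vector equals $-1$, then $\beta+\one_v\in P$ for some $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of a Hall vector to a component of its support is a Hall vector, and (i) follows. Suppose the conclusion of (ii) fails. Then each vertex has value $-1$ in some tight vector. Fix $v$, and choose a tight $y$ with $y_v=-1$ and maximal support. If $y$ is not full, there is an edge $st$ with $y_s=1$ and $y_t=0$. Take a tight $y'$ with $y'_t=-1$. Then $y'_s=1$, so $y\sqcup y'$ and $y\sqcup(y\sqcup y')$ are tight. The latter agrees with $y$ on the support of $y$ and is nonzero at $t$, contrary to maximality. So $y$ is full. As $v$ was arbitrary, the hypothesis of (ii) fails.
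\end{proof}

Fix a lattice point $\gamma\in P$ with $|\gamma|=\mu$. Applying Lemma \ref{cover}(iii) to $\ell=\one$ gives
\begin{equation}\label{basic}
\pack(G)\geq\mu.
\end{equation}
If $\mu$ is even, then $2\tau(G)=\mu$, and the formula of Theorem \ref{minmax} follows. So assume that $\mu$ is odd. From now on, tightness and moves refer to $\gamma$ unless another point is named. Every move has $|r|\in\{0,2\}$, by minimality of $\gamma$.

A tight vector $y$ is {\it forced} if $\ip{y}{\beta}=1$ for all $\beta\in P$ with $|\beta|=\mu$. Lemma \ref{cover}(ii), applied to $\one-y/2$, shows that
\begin{equation}\label{forced}
\mbox{a tight $y$ is forced}\iff\ip{y}{r}=0\mbox{ for all moves with $|r|=0$}.
\end{equation}

Write $\gamma=\partial x$ as in Lemma \ref{half}, and fix one of the odd cycles $C$ on which $x$ is not integral. A full Hall vector has value $2$ on an odd number of edges of $C$, and each such edge contributes at least $1$ to $\ip{y}{\gamma}=\sum_e x_ey(e)$. So a tight full vector has value $2$ on exactly one edge of $C$, which we call its {\it marked edge}. The marked edge determines the vector on the vertices of $C$.

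Deleting a nonempty set of edges cuts $C$ into paths, which we call its {\it intervals}. An interval is {\it odd} or {\it even} according to its number of vertices. The number of odd intervals is odd, and it does not decrease when more edges are deleted. Two tight full vectors with distinct marked edges agree on the odd interval between these edges and are opposite on the even one.

\begin{lemma}\label{ring}
Let $y^1,\ldots,y^t$ be tight full vectors whose marked edges cut $C$ into $t\geq3$ odd intervals. Then all entries of $y^1+\cdots+y^t$ are $\pm1$.
\end{lemma}

\begin{proof}
Let $t=3$, and write $y^1+y^2+y^3=y+2y'$, where $y$ is the vector of signs of the sum and $y'=y^1\sqcap y^2\sqcap y^3$. Then $y$ is a full Hall vector, and $y'$ is zero or a Hall vector. Since $y'$ vanishes on $C$, the vector $y$ has value $2$ on three edges of $C$. Thus $\ip{y}{\gamma}\geq3$, and so $y'=0$.

In general, $t$ is odd. Suppose that at least $(t+3)/2$ of the vectors agree at a vertex. Their marked edges bound at least three of the original intervals. Hence three of these edges cut $C$ into three odd intervals, contrary to the case $t=3$.
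\end{proof}

\begin{definition}
An edge of $C$ is {\it active} if it is the marked edge of a tight full vector, and {\it forced} if it is the marked edge of a forced full vector. Let $q$ be the number of odd intervals of the set of forced edges, with $q=1$ if this set is empty.
\end{definition}

\begin{lemma}\label{lower}
We have $2\lceil\pack(G)/2\rceil\geq\mu+q$.
\end{lemma}

\begin{proof}
For $q=1$ this follows from \eqref{basic}. For $q\geq3$, take the forced edge preceding each odd interval, and corresponding forced full vectors $y^1,\ldots,y^q$. Lemma \ref{ring} applies to them. Put $\ell=\one-\sum_i y^i$. If $r$ is a move with $|r|=0$, then $\ip{\ell}{r}=0$ by \eqref{forced}. If $|r|=2$, then $\ip{\ell}{r}\geq0$, because the entries of $\sum_i y^i$ are $\pm1$. By Lemma \ref{cover}, $\ell$ is a sum of $\mu-q$ Hall vectors. Together with the $y^i$ they form a packing of weight at least $\mu+q$.
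\end{proof}

It remains to find an even point of $P$ with sum at most $\mu+q$. If $\gamma+\one_v\in P$ for some $v$, we have one. Otherwise we use the following construction.

\begin{construction}\label{split}
Suppose that $\gamma+\one_v\notin P$ for all $v$. By Lemma \ref{tight}(ii), active edges exist, and they have at least three odd intervals. Indeed, an end of a unique odd interval would have value $1$ in every tight full vector.

Choose an odd interval $J$ of the active edges as follows. If there are forced edges, take an odd interval $J^*$ of the forced edges, and let $J$ be the first odd interval of the active edges inside $J^*$. An even number of vertices then separates $J$ from each end of $J^*$. If there are no forced edges, choose $J$ arbitrarily.

Let $y^1,y^2$ be tight full vectors whose marked edges bound $J$. There is a third tight full vector $y^3$ such that the three marked edges cut $C$ into odd intervals. Put
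\[g=(y^1+y^2)/2,\qquad z=(y^1-y^2)/2,\]
and let $U$ and $W$ be the supports of $g$ and $z$. Then $V=U\sqcup W$ and $U\cap C=J$. Also, $g$ is tight and $\ip{z}{\gamma}=0$.

By Lemma \ref{ring}, $y^3=-g$ on $U$. Hence $g$ vanishes on the edges inside $U$. Likewise $z$ vanishes on the edges inside $W$, because $y^1=z$ and $y^2=-z$ there. Orient each of these edges toward the end where $y^1=1$. On an edge between $U$ and $W$, the end in $U$ has $g=1$. The subgraph induced on $W$ is connected, since $W$ is the union of the supports of the tight vectors $y^1\sqcap y^3$ and $y^2\sqcap y^3$, and these are joined by the marked edge of $y^3$.

Let $N=\{v\in W\mid z_v=1\}$. Let $L\subseteq N$ and $R\subseteq W\setminus N$ consist of the vertices that have a neighbour in $U$. The path $C\cap W$ runs from a vertex $v_R\in R$ to a vertex $v_L\in L$. For a nonempty proper closed set $A\subseteq W$, let $p^+(A)$ be the number of the two conditions
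\[L\subseteq A,\qquad R\cap A=\emptyset\]
that hold, and let $p(A)=\min\{1,p^+(A)\}$. Call $A$ {\it separating} if both hold. The first condition passes to supersets and intersections, and the second to subsets and unions. It follows that $p$ and $p^+$ are crossing supermodular.

For $b\in\R^W$ with $b(W)=0$, let $\beta^b$ equal $\gamma$ on $U$ and have entries $z_vb_v$ on $W$. Then $|\beta^b|=\gamma(U)+2b(N)$. Finally, for closed $A\subseteq W$, let $z^A$ equal $z$ on $A$, $-z$ on $W\setminus A$, and $0$ on $U$. Then $g+z^A$ is a full Hall vector, and so is $-g+z^A$ if $A$ is separating. Their values on $\beta^b$ are $2b(A)+1$ and $2b(A)-1$.
\end{construction}

\begin{lemma}\label{slice}
We have $\beta^b\in P$ if and only if $b\in B(p)$.
\end{lemma}

\begin{proof}
Let $\beta^b\in P$, and let $A$ be nonempty, proper and closed. The Hall vector $g+z^A$ gives $b(A)\geq0$. If $R\cap A=\emptyset$, then the restriction of $z$ to $A$ is a Hall vector. If $L\subseteq A$, then the restriction of $-z$ to $W\setminus A$ is one. In both cases $b(A)\geq1$.

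Conversely, let $b\in B(p)$ and let $y$ be a Hall vector. The sets
\begin{align*}
X&=\{v\in U\mid y_v=g_v\}, & X'&=\{v\in U\mid y_v\neq-g_v\},\\
A&=\{v\in W\mid y_v=z_v\}, & A'&=\{v\in W\mid y_v\neq-z_v\}
\end{align*}
are closed. Put $a(Y)=\sum_{v\in Y}g_v\gamma_v$ for $Y\subseteq U$. If $Y$ is nonempty and closed, then the restriction of $g$ to $Y$ is a Hall vector, so $a(Y)\geq1$. Since $a(U)=1$ and $b(W)=0$, we have
\begin{equation}\label{sum}
\ip{y}{\beta^b}=a(X)+a(X')-1+b(A)+b(A').
\end{equation}
If $X\neq\emptyset$, this is at least $1$. If $X'=\emptyset$, then $y=1$ on $L\cup R$, so $A$ and $A'$ are separating and \eqref{sum} is again at least $1$.

Suppose that $X=\emptyset\neq X'$. Then $y\geq0$ on $L\cup R$, so $R\cap A=\emptyset$ and $L\subseteq A'$. Thus \eqref{sum} is at least $1$ unless $A=\emptyset$ and $A'=W$. In that case $y$ vanishes on $W$, and $\ip{y}{\beta^b}=\ip{y}{\gamma}\geq1$.
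\end{proof}

The next lemma shows that the stronger inequalities of $B(p^+)$ allow us to change parity at the cost of a single vertex.

\begin{lemma}\label{free}
If $b$ is a lattice point of $B(p^+)$, then $\beta^b+\one_v\in P$ for some $v$.
\end{lemma}

\begin{proof}
Let $y$ be full and tight at $\beta^b$. With the notation of \eqref{sum}, we have $2a(X)-1+2b(A)=1$. If $X$ were empty, then $A$ would be separating and $b(A)\geq2$, which is impossible. So $X\neq\emptyset$, $a(X)=1$ and $b(A)=0$.

We claim that any two of the sets $X$ that arise in this way meet. Let $(X_1,A_1)$ and $(X_2,A_2)$ come from two such vectors, and suppose that $X_1\cap X_2=\emptyset$. Each vertex of $U$ with $g=1$ has value $-1$ in one of the vectors, so each vertex of $L\cup R$ has value $1$ in one of them. Hence $L\subseteq A_1\cup A_2$ and $R\cap A_1\cap A_2=\emptyset$. On the other hand, $b(A_1\cup A_2)$ and $b(A_1\cap A_2)$ are nonnegative with sum $0$. It follows that $A_1\cup A_2=W$ and $A_1\cap A_2=\emptyset$. As $W$ is connected, one of the $A_i$ is $W$ and the other is empty.

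Both vectors therefore equal $\pm z$ on $W$, and so they are tight at $\gamma$. Their marked edges do not lie inside $W$, where $z$ vanishes on edges, nor inside $J$, which contains no active edge. So each vector agrees on $C$ with $y^1$ or $y^2$. But then $J\subseteq X_1\cap X_2$. This proves the claim.

If two closed sets with $a=1$ meet, then their intersection and union also have $a=1$. If three such sets $X_1,X_2,X_3$ meet pairwise, they have a common element. Otherwise $X_1\cap(X_2\cup X_3)$ would have $a=1$ and be a disjoint union of two nonempty closed sets. By induction, all the sets $X$ have a common element. Their intersection is closed, so it contains a vertex with $g=1$. Every full vector that is tight at $\beta^b$ equals $1$ at this vertex, and Lemma \ref{tight}(ii) applies.
\end{proof}

\begin{lemma}\label{cost}
There is a lattice point $b\in B(p^+)$ with $|\beta^b|\leq\mu+q-1$.
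\end{lemma}

\begin{proof}
Let $h$ be the function of Theorem \ref{base} for $B(p)$. Call $b\in B(p)$ {\it optimal} if it minimizes $b(N)$. By Lemma \ref{slice}, this happens exactly when $|\beta^b|=\mu$.

Let $\Sigma_M$ be the set of sums of $M$ indicator vectors of separating sets. By taking level sets, we see that these are the integral vectors $\sigma$ with $0\leq\sigma\leq M$ that are nondecreasing along arcs and equal $0$ on $R$ and $M$ on $L$. Put
\[F(M)=M+\max_{\sigma\in\Sigma_M}h(\one_N-\sigma).\]
Since $\ip{\sigma}{b}\geq M$ on $B(p)$, we have $F(M)\leq F(0)$. If $h(\one_N-\sigma)$ is finite, then $\sigma$ changes by at most $1$ along each edge. So $F$ is integral on an initial segment of $\mathbb{N}$, and equals $-\infty$ afterwards. The rounded midpoints of an element of $\Sigma_{M-1}$ and an element of $\Sigma_{M+1}$ lie in $\Sigma_M$. Thus $F$ is concave, by Theorem \ref{base}(iv). If $m$ is the largest integer with $F(m)=F(0)$, it follows that
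\[F(M)+M\leq F(0)+m\quad\mbox{for all $M$}.\]

Apply Theorem \ref{base}(i) to $B(p^+)$ and $\one_N$. Suppose that $M$ of the resulting sets are separating, and let $\sigma$ be the sum of their indicator vectors. On the other sets $p^+=p$. Hence the minimum of $b(N)$ on $B(p^+)$ is at most
\[h(\one_N-\sigma)+2M\leq F(M)+M\leq F(0)+m.\]
We obtain a lattice point $b\in B(p^+)$ with $|\beta^b|\leq\mu+2m$. It remains to prove that $q\geq2m+1$, and we may assume that $m\geq1$.

Choose $\sigma\in\Sigma_m$ attaining $F(m)$, and put $Q_j=\{v\mid\sigma_v\geq j\}$ for $1\leq j\leq m$. Because $F(m)=F(0)$, every optimal $b$ minimizes $\one_N-\sigma$ and has $b(Q_j)=1$ for all $j$. In particular, the full vectors $-g+z^{Q_j}$ are tight.

For $1\leq j<m$, the set $T_j$ on which $\one_N-\sigma\geq1-j$ contains $v_R$ but not $v_L$. Every edge entering $T_j$ has $\sigma=j$ at both ends. By Theorem \ref{base}(ii), every optimal $b$ minimizes $b(T_j)$. Apply Theorem \ref{base}(i) to $B(p)$ and $\one_{T_j}$. One of the resulting sets, say $A_j$, contains $v_R$ but not $v_L$. Then $p(A_j)=0$, so $b(A_j)=0$ for every optimal $b$, and the full vector $g+z^{A_j}$ is tight. Every edge entering $A_j$ also enters $T_j$.

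\smallskip
\noindent
{\it Claim.} The $2m-1$ vectors $-g+z^{Q_j}$ and $g+z^{A_j}$ are forced.

\smallskip
\noindent
{\it Proof of the Claim.} The sets $W\setminus Q_1$ and $Q_m$ are the supports of the tight vectors $y^2\sqcap(-g+z^{Q_1})$ and $y^1\sqcap(-g+z^{Q_m})$, so they are connected. Neither contains an edge entering $A_j$. Hence $A_j$ contains $W\setminus Q_1$ and is disjoint from $Q_m$. It follows that
\begin{equation}\label{opposite}
g+z^{A_j}=-(-g+z^{Q_1})\quad\mbox{on } U\cup(W\setminus Q_1)\cup Q_m.
\end{equation}
By \eqref{forced}, it suffices to show that all our vectors vanish on each move $r=\one_s-\one_t$.

If $s,t\in W$, then $\ip{z}{r}=0$, because $y^1$ and $y^2$ are tight. So $\gamma+r/2=\beta^b$ for an optimal $b$, and the vectors vanish on $r$. If $s,t\in U$, then $\ip{g}{r}=0$, because $g$ and $-g+z^{Q_1}$ are tight, and again the vectors vanish on $r$.

Suppose that exactly one of $s,t$ is in $U$. Then $\ip{g}{r}=1$, since $g$ is tight. Since $-g+z^{Q_j}$ is tight, we must have $\ip{z^{Q_j}}{r}=1$ for all $j$. So the vectors $-g+z^{Q_j}$ vanish on $r$, and the other one of $s,t$ lies in all of the $Q_j$ or in none. Now \eqref{opposite} shows that the vectors $g+z^{A_j}$ vanish on $r$ too. This proves the Claim.

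\smallskip
Number the edges of $C$ outside $J$ consecutively, giving position $0$ to the edge from $J$ to $v_R$. The edges of $C\cap W$ in odd positions are oriented toward $v_L$, and the others toward $v_R$. An edge of $C\cap W$ that enters one of the sets $Q_j$ or $A_j$ is the marked edge of the corresponding vector, so each of these sets is entered exactly once. Thus $\sigma$ is nondecreasing from $v_R$ to $v_L$, and the marked edges occur in the order
\[Q_1,\ A_1,\ Q_2,\ \ldots,\ A_{m-1},\ Q_m.\]
Those of the $Q_j$ have odd positions, and those of the $A_j$ have even positions. By the choice of $J$, the first and the last forced edge have even positions. We have therefore found $2m+1$ forced edges that cut $C$ into odd intervals, and $q\geq2m+1$.
\end{proof}

We can now assemble the proof of the min-max relation.

\begin{proof}[Proof of Theorem \ref{minmax}]
We may assume that $G$ is not bipartite. If $\mu$ is even, we have seen that $2\tau(G)=\mu=\pack(G)$. Let $\mu$ be odd. If $\gamma+\one_v\in P$ for some $v$, then $2\tau(G)\leq\mu+1\leq\mu+q$. Otherwise Lemmas \ref{free} and \ref{cost} give an even point of $P$ with sum at most $\mu+q$. Combining this with Lemmas \ref{lower} and \ref{weak}, we get
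\[2\tau(G)\leq\mu+q\leq2\lceil\pack(G)/2\rceil\leq2\tau(G).\]

We turn to the algorithm. The separation problem for $\widetilde B$ asks for a nonempty proper closed set of least weight, and it is solved by minimum cut computations. So we can test membership in $P$ and optimize over $\widetilde B$ in polynomial time \cite{GLS}. This gives $\gamma$, as in Lemma \ref{cover}(i), and the list of all moves. The vector $x$ is a basic solution of a linear system.

An edge $c$ of $C$ is forced if and only if $x_c=1/2$ and some $y\in\{\pm1\}^V$ satisfies the following conditions: $y(e)\geq0$ for all edges, $y(e)=0$ for all $e\neq c$ with $x_e>0$, and $y_s=y_t$ for all moves $\one_s-\one_t$. This is an instance of 2-satisfiability. Hence $q$ can be computed in polynomial time.
\end{proof}

\begin{example}
Start with a triangle $v_1v_2v_3$, and add a path $v_i,a_i,b_i,v_{i+1}$ for each $i$ modulo $3$. The resulting graph $G$ has nine vertices. Every odd cycle passes through $v_1$, so $k[G]$ is normal. For each $i$ there is a full Hall vector with value $2$ on $v_iv_{i+1}$ and $v_ia_i$ and value $0$ on all other edges. These three vectors, with two copies of each $\one_{b_i}$, form a packing of weight $12$. No Hall vector vanishes on all six edges $v_iv_{i+1}$ and $a_ib_i$, so $\tau(G)\leq6$. Hence
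\[\reg(I_G)=9+1-6=4.\]
Here $\mu=9$ and $q=3$. The bound of \cite{HH} gives only $\reg(I_G)\leq5$.
\end{example}

\section{Graphs with two odd cycles}

In this section we show that Corollary \ref{maincor} has no counterpart for general graphs.

\begin{theorem}\label{universal}
Let $H$ be a graph with $n$ vertices and $m\geq1$ edges. One can construct in polynomial time a connected graph $G$ with exactly two odd cycles such that, over every field,
\[\reg(I_G)=\reg(I(H))+2n+7m+3.\]
\end{theorem}

We first treat a bipartite graph $B$ in place of $H$. The idea is to arrange that $\overline{k[G]}/k[G]$ is the quotient by $I(B)$ and two further monomials, whose degrees are so large that this module controls the regularity. Two triangles joined by paths were used in \cite{HHKO} and \cite{HH} to produce edge rings of small depth and of large regularity. We add a copy of $B$ between the triangles.

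\begin{construction}\label{gadget}
Let $B$ be a bipartite graph with sides $X,Y$ and at least one edge, and let $\ell=|X|+|Y|$. Form $G_B$ by adding to $B$:
\begin{enumerate}[(i)]
\item two disjoint triangles $ss_1s_2$ and $tt_1t_2$;
\item the edges $su$ for $u\in X$ and $tv$ for $v\in Y$;
\item a path from $s$ to $t$ with $2\ell$ new vertices and edges $f_1,\ldots,f_{2\ell+1}$.
\end{enumerate}
The triangles are blocks of $G_B$, and the rest of the graph is bipartite. So $G_B$ is connected and has exactly two odd cycles.
\end{construction}

Let $K\subseteq k[E(G_B)]$ be the monomial ideal generated by the edges of $B$, the products $(su)(tv)$ with $uv\in E(B)$, and the two monomials
\[f_1f_3\cdots f_{2\ell+1}\quad\mbox{and}\quad f_2f_4\cdots f_{2\ell}.\]

\begin{lemma}\label{holes}
For $G=G_B$ we have $\overline{k[G]}/k[G]\cong(k[E]/K)(-3)$.
\end{lemma}

\begin{proof}
Let $\theta=x_sx_{s_1}x_{s_2}x_tx_{t_1}x_{t_2}$. By Lemma \ref{half}, $\overline{k[G]}=k[G]+k[G]\theta$. For $uv\in E(B)$, with $u\in X$, the following identities hold in $\overline{k[G]}$:
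\begin{align*}
\theta\cdot(uv)&=(s_1s_2)(t_1t_2)(su)(tv),\\
\theta\cdot(su)(tv)&=(ss_1)(ss_2)(tt_1)(tt_2)(uv),\\
\theta\cdot f_2f_4\cdots f_{2\ell}&=(s_1s_2)(t_1t_2)f_1f_3\cdots f_{2\ell+1},\\
\theta\cdot f_1f_3\cdots f_{2\ell+1}&=(ss_1)(ss_2)(tt_1)(tt_2)f_2f_4\cdots f_{2\ell}.
\end{align*}
So multiplication by $\theta$ maps $(k[E]/K)(-3)$ onto $\overline{k[G]}/k[G]$.

Take a monomial of $k[E]$ outside $K$, with exponent $x$, and let $\alpha$ be the exponent of its product with $\theta$. Let $x'\geq0$ be any real solution of $\partial x'=\alpha$. Each edge of $B$ has an end where $\alpha$ is zero, so $x'$ vanishes on $B$. It follows that $x'=x$ on the edges $su$ and $tv$. Along the path, $x'-x$ has constant absolute value and alternates in sign. Since $x$ vanishes on some $f_i$ with $i$ odd and on some $f_j$ with $j$ even, we get $x'=x$ on the path. Finally, the equations at the vertices of the triangles give $x'_e=x_e+1/2$ on their edges.

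Thus $x'$ is unique and is not integral. The monomials outside $K$ therefore map to distinct monomials outside $k[G]$, and the map is injective.
\end{proof}

\begin{theorem}\label{bipartiteuniversal}
Over every field, $\reg(I_{G_B})=\reg(I(B))+2\ell+3$.
\end{theorem}

\begin{proof}
Put $G=G_B$ and $M=\overline{k[G]}/k[G]$. The ideal $K$ is the sum of an ideal of variables, a copy of $I(B)$, and two monomials of degrees $\ell+1$ and $\ell$, all in disjoint sets of variables. By Lemma \ref{holes},
\[\reg M=3+(\reg(I(B))-1)+\ell+(\ell-1)=\reg(I(B))+2\ell+1\geq2\ell+3.\]
The vectors $\one_v$ form a packing. So Lemmas \ref{normalization} and \ref{weak} give
\[\reg\overline{k[G]}\leq|V(G)|/2=3\ell/2+3<\reg M.\]
The exact sequence $0\to k[G]\to\overline{k[G]}\to M\to0$ now yields $\reg k[G]=\reg M+1$.
\end{proof}

To pass from bipartite graphs to all graphs we use a result of B{\i}y{\i}ko\u{g}lu and Civan. We include a proof for the reader's convenience.

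\begin{lemma}[\cite{BC}]\label{subdivide}
If $H'$ is obtained from $H$ by replacing an edge $e=uv$ with a path $u,a,b,c,v$, then $\reg(I(H'))=\reg(I(H))+1$.
\end{lemma}

\begin{proof}
Let $r(H)$ be the regularity of the quotient by $I(H)$. By Hochster's formula, it is the largest $i$ such that $\widetilde H_{i-1}(\Ind(H_S);k)\neq0$ for some induced subgraph $H_S$, where $\Ind$ denotes the independence complex. An isolated vertex makes this complex contractible. If a graph has a leaf with neighbour $w$, then its independence complex is homotopy equivalent to the suspension of that of the graph with $N[w]$ deleted \cite{En}. Subdividing an edge three times also suspends the complex, up to homotopy \cite{Cs}.

Let $H_0=H-N[u]-N[v]$. Then $r(H_0)\leq r(H)-1$, since $H_0\sqcup e$ is an induced subgraph of $H$. The exact sequence for $I(H)=I(H-e)+(x_ux_v)$ gives
\[r(H-e)\leq\max\{r(H),r(H_0)+2\}\leq r(H)+1.\]

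Let $S$ attain $r(H)$. If $u,v\in S$, add $a,b,c$ to $S$. Otherwise we may assume that $u\notin S$, and we add $a,b$. In both cases the complex is suspended, so $r(H')\geq r(H)+1$.

Conversely, let $S$ attain $r(H')$, and put $T=S\cap\{a,b,c\}$. If $S$ contains the whole path, then $r(H')\leq r(H)+1$. If $T=\emptyset$, then $r(H')\leq r(H-e)$. If $T=\{a,c\}$, then $a$ and $c$ are leaves, and $r(H')\leq r(H_0)+2$. Up to symmetry, the remaining cases are $T=\{a\}$, $T=\{a,b\}$, and $T=\{a,b,c\}$ with $u\notin S$. In each of them, one use of the leaf rule leaves an induced subgraph of $H-u$. So $r(H')\leq r(H)+1$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Subdivide each edge of $H$ three times. The result is a bipartite graph $B$ with $\ell=n+3m$ vertices, and $\reg(I(B))=\reg(I(H))+m$ by Lemma \ref{subdivide}. Now take $G=G_B$ and apply Theorem \ref{bipartiteuniversal}.
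\end{proof}

\begin{corollary}\label{hard}
Among connected graphs with exactly two odd cycles:
\begin{enumerate}[(i)]
\item for every prime $p$ and every $t\geq1$, there is a graph $G$ for which $\reg(I_G)$ is larger by at least $t$ in characteristic $p$ than in any other characteristic;
\item computing $\reg(I_G)$ is NP-hard over every fixed field.
\end{enumerate}
\end{corollary}

\begin{proof}
Attach a disk to a circle by a map of degree $p$, and let $\Delta$ be a flag triangulation of this space. Then $\Delta=\Ind(H)$ for a graph $H$. The complex $\Delta$ has nonzero second homology exactly in characteristic $p$, and the second homology of any subcomplex embeds in that of $\Delta$. So $r(H)=3$ in characteristic $p$, and $r(H)\leq2$ otherwise. Applying Theorem \ref{universal} to $t$ disjoint copies of $H$ gives (i). Statement (ii) follows from Theorem \ref{universal} and Woodroofe's result \cite{W} that computing $\reg(I(H))$ is NP-hard.
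\end{proof}

\begin{remark}
For edge ideals, the dependence of the regularity on the characteristic was studied by Katzman \cite{K}. By Corollary \ref{maincor}, a toric ideal of a graph can show such dependence only if the odd cycle condition fails. The number two in Corollary \ref{hard} is therefore as small as possible.
\end{remark}

\end{document}
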